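\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}

\title[Blow-Up for Busenberg--Travis Systems]{Finite-Time Blow-Up for Busenberg--Travis Cross-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that classical solutions of the Busenberg--Travis system
$\partial_tu_i=\dv(u_i\nabla(Bu)_i)$ can break down in finite time. In every
sufficiently large dimension, we construct a symmetric positive definite
$6\times6$ matrix $B$ and a smooth positive solution all of whose components
become infinite at one point. The normalized off-diagonal entries of $B$ are
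exponentially small in the dimension. For the degenerate two-species model with
unequal mobilities, we prove gradient blow-up in every dimension from data
uniformly close to a constant.
\end{abstract}

\maketitle

\section{Introduction}

A scalar diffusion equation is protected from singularities by the maximum
principle and the De Giorgi--Nash--Moser theory. Systems have no such
protection, as the examples of Star\'a and John \cite{SJ} and of Mooney
\cite{Mooney} show. In those examples, however, the coefficients are built to
fit a chosen singular function. The cross-diffusion systems of population
dynamics have coefficients of a fixed algebraic form and dissipate an entropy.
Whether their smooth solutions stay smooth, or even bounded, is a basic
question of the subject \cite{Amann,Jungel}.

The generalized Busenberg--Travis system describes $n$ populations, each moving
down the gradient of a pressure that depends linearly on the densities:
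\begin{equation}\label{eq:BT}
 \partial_tu_i=\dv\bigl(u_i\nabla(Bu)_i\bigr),\qquad i=1,\dots,n.
\end{equation}
Here $B$ is a constant, symmetric, positive semidefinite matrix. The system is
the Wasserstein gradient flow of the convex energy $\frac12\int u\cdot Bu$, and
it dissipates the entropy $\sum_i\int u_i\log u_i$. If $B$ is positive
definite, it is parabolic at positive states, and Amann's theory gives local
classical solutions \cite{Amann}. If $B$ is singular, it is of mixed
hyperbolic--parabolic type, and local classical solutions were constructed by
Druet, Hopf, and J\"ungel \cite{DHJ}. For two species with a positive definite
matrix with positive entries, Lauren\c cot and Matioc obtained global bounded
weak solutions \cite{LM}. To our knowledge, it was not known for any positive
definite $B$ whether a smooth positive solution can blow up.

We show that it can. Our example has six species and exists in all large
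dimensions. It is an exponentially weak perturbation of six independent porous
medium equations, each of which obeys the maximum principle, and yet all six
densities become infinite. We also show that classical solutions break down,
in every dimension, for the original two-species model with a common pressure
and unequal mobilities.

Two of our ingredients are classical. The first is that a viscous front can
fail to be stationary by an exponentially small amount, and so responds
strongly to exponentially small perturbations; see Laforgue and O'Malley
\cite{LO} and Reyna and Ward \cite{RW}. The second, used only for the
two-species model, is the crossing of characteristics in a Buckley--Leverett
equation \cite{BL}. The new ingredient is a feedback loop, compatible with the
symmetry of $B$, through which two converging fronts sustain each other.

The first example has limitations. We do not give a numerical value for the
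dimension, the off-diagonal entries of $B$ are allowed to have either sign, and
the solution is posed on the whole space or with Dirichlet data. We do not
decide the positive definite case in low dimensions, with nonnegative entries,
or with no-flux boundary conditions.

\section{Overview}

Our main result is the following.

\begin{theorem}[Finite-time blow-up]\label{thm:main}
There is $d_0$ such that the following holds for every $d\ge d_0$, with
$\gamma=e^{-d/100}$. There exist a symmetric positive definite matrix
$B\in\R^{6\times6}$ satisfying
\begin{equation}\label{eq:weak}
 |B_{kl}|\le e^{-d/400}\sqrt{B_{kk}B_{ll}}\qquad(k\ne l),
\end{equation}
and a solution $u\in C^\infty([0,1)\times\R^d;(0,\infty)^6)$ of \eqref{eq:BT}.
The solution is bounded on $[0,T]\times\R^d$ for every $T<1$, and it extends
smoothly to $([0,1]\times\R^d)\setminus\{(1,0)\}$. There are constants
$m_k,m_k'>0$ such that
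\[
 u_k(t,0)=m_k(1-t)^{-\gamma/(1+\gamma)},\qquad
 u_k(1,x)=m_k'|x|^{-2\gamma},\qquad k=1,\dots,6.
\]
\end{theorem}

Restricting $u$ to a ball about the origin gives a Dirichlet problem whose data
are smooth and positive on the closed parabolic boundary, and whose classical
solution becomes unbounded at an interior point.

The two-species model with mobilities $k_1,k_2>0$ is
\begin{equation}\label{eq:two}
 \partial_t\rho_i=k_i\dv(\rho_i\nabla p),\qquad p=\rho_1+\rho_2.
\end{equation}
This is \eqref{eq:BT} with $u_i=\rho_i/k_i$ and $B_{il}=k_ik_l$. We write
$\mathbb T=\R/2\pi\mathbb Z$.

\begin{theorem}[Unequal mobilities]\label{thm:two}
Let $d\ge1$, $k_1\ne k_2$, $\bar\rho\in(0,\infty)^2$, and $\varepsilon_0>0$.
There is a smooth positive datum on $\mathbb T^d$ whose classical solution of
\eqref{eq:two} has lifespan $T_*<\varepsilon_0$ and satisfies
\[
 \sup_{t<T_*}\|\rho(t)-\bar\rho\|_{L^\infty}\le\varepsilon_0,\qquad
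 \limsup_{t\uparrow T_*}\|\nabla\rho(t)\|_{L^\infty}=\infty.
\]
\end{theorem}

\subsection{Strategy}

\paragraph{\textbf{Sonic points and fronts.}}
We look for a radial self-similar solution with profile $U(s)$, where $s$ is
proportional to the squared radius. In high dimension, radial diffusion acts
mainly as inward transport. A species whose profile is close to a constant
$\lambda$ has a \emph{sonic point} at $s=\lambda$, where this transport balances
the self-similar dilation. Each sonic point imposes one solvability condition:
an average of the forcing, concentrated at that point, must nearly vanish.

A single porous medium equation admits a thin converging \emph{front} at $s=1$,
joining the value $1/2$ inside to the value $3/2$ outside. It has two sonic
points, $s=1/2$ and $s=3/2$. The maximum principle prevents it from being
exactly self-similar, but the defects at the sonic points are exponentially
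small in $d$. A very weak coupling can therefore correct them.

\paragraph{\textbf{Carriers and the feedback loop.}}
The correction is transmitted by nearly constant species, which we call
\emph{carriers}. A carrier whose sonic point $\lambda$ lies near a front is
driven by that front, and its level grows at the self-similar rate. Away from
the front its slope is proportional to $\lambda/(\lambda-s)$. Two carriers with
different values of $\lambda$ can thus supply any pair of values at the two
sonic points of a front.

Since $B$ is symmetric, a carrier is driven by every front on which it acts.
With one front, this forces all couplings to have the same sign, and the
conditions cannot be met. We therefore use two fronts a small fixed distance
apart. Each drives two carriers, which correct the other front. The sonic
average of a carrier sees its target front only with exponentially small
weight, so the coupling to the target can be chosen freely. This accounts for
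the six species. The eight couplings and the profile are found together by
Schauder's theorem.

Section~\ref{sec:profile} derives the profile equation and the solvability
condition. Section~\ref{sec:front} constructs an isolated front, and
Section~\ref{sec:coupling} couples two of them. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:blowup}. Section~\ref{sec:two} and the appendix prove
Theorem~\ref{thm:two} and are independent of the rest.

\subsection{Relevant Literature}

\paragraph{The model and its weak solutions.}
The model goes back to Busenberg and Travis \cite{BT} and to Gurtin and Pipkin
\cite{GP}. Bertsch, Gurtin, Hilhorst, and Peletier studied segregated solutions
\cite{BGHP}. Chen, Daus, and J\"ungel derived the many-species system, with
added linear diffusion, from interacting particles \cite{CDJ}. Global weak
solutions for positive definite interactions are constructed in
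\cite{JPZ,LM}.

\paragraph{The common-pressure model.}
When the mobilities in \eqref{eq:two} are equal, the pressure solves a closed
porous medium equation and the composition is passively transported; see
\cite{BHIM}. Lorenzi, Lorz, and Perthame studied interfaces between cell
populations with different mobilities \cite{LLP}. The hyperbolic--parabolic
normal form of \cite{DHJ} underlies our choice of variables in
Section~\ref{sec:two}.

\paragraph{Regularity and singularities.}
Braukhoff, Raithel, and Zamponi proved partial H\"older regularity for a class
of cross-diffusion systems with entropy structure \cite{BRZ}. For the scalar
porous medium equation, Aronson and Graveleau constructed self-similar fronts
that converge into a vacuum \cite{AG}. Their pressure tends to zero at the focus,
whereas our solution is everywhere positive and tends to infinity there.

\section{The profile equation and its sonic points}\label{sec:profile}

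Put $D=d/2$, so that $\gamma=e^{-D/50}$. All asymptotic notation refers to
$D\to\infty$. The letter $i\in\{1,2\}$ labels fronts, $h\in\{3,4,5,6\}$ labels
carriers, and $k,l$ run over all six species. For a $2\times4$ matrix
$c=(c_{ih})$, define
\begin{equation}\label{eq:AB}
 A=\begin{pmatrix}I_2&c\\ \gamma c^{\mathsf T}&I_4\end{pmatrix},\qquad
 B=\begin{pmatrix}I_2&\gamma c\\ \gamma c^{\mathsf T}&\gamma I_4\end{pmatrix}.
\end{equation}
Then $B_{kl}\pi_l=A_{kl}$, where $\pi_i=1$ and $\pi_h=\gamma^{-1}$. We seek
\begin{equation}\label{eq:ansatz}
 u_k(t,x)=\pi_k(1-t)^{-\gamma/(1+\gamma)}U_k(s),\qquad
 s=\frac{|x|^2}{2d(1+\gamma)(1-t)^{1/(1+\gamma)}}.
\end{equation}
Substitution shows that \eqref{eq:BT} is equivalent to
\begin{equation}\label{eq:profile}
 \gamma U_k+sU_k'=j_k+\frac sDj_k',\qquad j_k=U_k(AU')_k.
\end{equation}
For a positive scalar function $V$, set
\[
 L_Vj=\frac{j'}D+\Bigl(\frac1s-\frac1V\Bigr)j,\qquad
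 E_V(s)=s^D\exp\Bigl(-D\int^s\frac1V\Bigr).
\]
Thus $(E_Vj)'=DE_VL_Vj$. With $G_k=\sum_{l\ne k}A_{kl}U_l'$, equation
\eqref{eq:profile} becomes
\begin{equation}\label{eq:first}
 U_k'=\frac{j_k}{U_k}-G_k,\qquad L_{U_k}j_k=\frac{\gamma U_k}s-G_k.
\end{equation}

The next lemma describes the linear problem on an interval containing one sonic
point. Write $\phi(y)=y-1-\log y$.

\begin{lemma}[Passage through a sonic point]\label{lem:sonic}
Fix $I=[a,b]\subset[0,4]$ and $\lambda\in(a,b)\cap[2/5,8/5]$. Let $V\in C^1(I)$
satisfy $|V'|\le1/2$ and $\sup_I|V-\lambda|=o(1)$. Put
\[
 e=E_V\Big/\int_IE_V,\qquad \langle F\rangle=\int_IFe.
\]
Let $F$ be continuous on $I\setminus\{0\}$, with $sF$ bounded, and consider
\begin{equation}\label{eq:bvp}
 L_Vj=F,\qquad j(a)=\beta_a,\qquad j(b)=\beta_b.
\end{equation}
If $a=0$, replace the condition at $a$ by boundedness of $j$, and put
$\beta_a=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
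\item Uniformly on $I$, $e(s)=\exp(-D\phi(s/\lambda)+o(D))$. In particular,
$e$ concentrates at $\lambda$ and $\langle V/s\rangle=1+o(1)$.
\item Problem \eqref{eq:bvp} has a solution, necessarily unique, if and only if
\[
 D\langle F\rangle=e(b)\beta_b-e(a)\beta_a.
\]
\item This solution satisfies
$|j|\le|\beta_a|+|\beta_b|+CD\sup_I|sF|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
 \log\frac{E_V(s)}{E_V(\lambda)}
 =D\log\frac s\lambda-D\int_\lambda^s\frac1V=-D\phi(s/\lambda)+o(D),
\]
and $\int_Ie^{-D\phi(s/\lambda)}ds=e^{o(D)}$. This proves (i). The factor $1/s$
is harmless because $e^{-D\phi(s/\lambda)}\le(3s/\lambda)^D$.

Part (ii) follows by integrating $(E_Vj)'=DE_VF$. When $a=0$, the only solution
bounded near zero is $DE_V^{-1}\int_0^sE_VF$.

For (iii), note that $s-V(s)$ is increasing and has one zero $s_*$. Hence $E_V$
increases on $[a,s_*]$ and decreases on $[s_*,b]$. For $s\le s_*$, integration
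from $a$ gives
\[
 |j(s)|\le|\beta_a|+\frac{D\sup_I|sF|}{E_V(s)}\int_a^s\frac{E_V(y)}y\,dy.
\]
The integrand is at most $2E_V'(y)/D$ for $y\le1/6$, and at most $6E_V(s)$ for
$y\ge1/6$. For $s\ge s_*$, integrate from $b$ in the same way.
\end{proof}

\section{An isolated front}\label{sec:front}

We first solve \eqref{eq:first} for one species, with the terms $\gamma U/s$
and $G$ omitted.

\begin{lemma}[Front profile]\label{lem:front}
For large $D$, the problem
\[
 \bar U'=\bar j/\bar U,\qquad L_{\bar U}\bar j=0,\qquad
 \bar U(1)=1,\qquad \bar j(1)=D/8
\]
has a solution on $[9/10,11/10]$. With absolute constants $C,c_0>0$,
\[
 \tfrac25\le\bar U\le\tfrac85,\qquad 0<\bar U'\le CDe^{-D|s-1|/6},\qquad
 \bar U'\ge c_0D\quad\text{for }|s-1|\le1/D.
\]
Moreover, $\bar U\to1/2$ locally uniformly for $s<1$, and $\bar U\to3/2$ locally
uniformly for $s>1$.
\end{lemma}

\begin{proof}
With $z=D(s-1)$ and $J=\bar j/D$, the equations are
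\begin{equation}\label{eq:layer}
 \bar U_z=\frac J{\bar U},\qquad J_z=\Bigl(\frac1{\bar U}-\frac1s\Bigr)J,
 \qquad s=1+\frac zD.
\end{equation}
On bounded intervals of $z$, the solution converges to that of the system with
$s=1$. For the limiting system $dJ/d\bar U=1-\bar U$, so its orbit is
\[
 J=\tfrac12\bigl(\tfrac32-\bar U\bigr)\bigl(\bar U-\tfrac12\bigr).
\]
This orbit joins $(1/2,0)$ to $(3/2,0)$.

Fix $Z$ large and then take $D$ large. The values $\bar U(\pm Z)$ are as close
as we wish to $3/2$ and $1/2$, and $J(\pm Z)$ is as small as we wish. Since
$J>0$, the function $\bar U$ is increasing. Hence
$1/\bar U-1/s\le-1/6$ for $z\ge Z$, and $1/\bar U-1/s\ge1/6$ for $z\le-Z$, as
long as the solution exists in $[9/10,11/10]$. It follows that
\[
 J(z)\le J(\pm Z)e^{-(|z|-Z)/6}\qquad(\pm z\ge Z).
\]
Because $(\bar U^2)_z=2J$, the function $\bar U^2$ varies by at most
$12J(\pm Z)$ on these ranges. The solution therefore exists on the whole
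interval. One fixed $Z$ gives the stated bounds, and arbitrary $Z$ gives the
limits.
\end{proof}

\section{Coupling two fronts}\label{sec:coupling}

\subsection{Parameters and admissible profiles}

Let $C_1$ be an absolute Lipschitz constant, in $(\bar U,J)$, for the right side
of \eqref{eq:layer} on a fixed neighborhood of the values allowed by
Lemma~\ref{lem:front}. Fix $\varrho\in(0,1/100]$ with $2C_1\varrho\le1/200$.
Then fix $\delta\in(0,\varrho/4]$ so small that $\delta^3\le\varrho/1000$ and
Lemma~\ref{lem:averages} below holds. Set
\[
 \mathcal C=[1-\varrho,1+\varrho],\qquad \mu=e^{-\varrho D/20},\qquad
 K=e^{\delta^3D}.
\]
These choices give
\begin{equation}\label{eq:scales}
 D^2=o(K),\qquad K^{10}\mu=o(1),\qquad K^{10}\gamma^{1/4}=o(1),\qquad
 \gamma^{1/2}=o(\mu).
\end{equation}
From now on, constants may depend on $\varrho$ and $\delta$ unless they are
called absolute.

The fronts are centered at $s_1=1$ and $s_2=1+\delta$. Their reference profiles
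are $\bar U_i(s)=s_i\bar U(s/s_i)$, which solve the equations of
Lemma~\ref{lem:front} by scaling. Their sonic points are $s_i^-=s_i/2$ and
$s_i^+=3s_i/2$. On $\mathcal C$,
\begin{equation}\label{eq:frontdecay}
 0<\bar U_i'\le CDe^{-D|s-s_i|/7},\qquad\text{so that}\qquad
 \bar U_i'(1\pm\varrho)=o(\mu).
\end{equation}
The carriers have sonic points
\[
 \lambda_3=s_1,\qquad\lambda_4=s_1+\delta^2,\qquad
 \lambda_5=s_2,\qquad\lambda_6=s_2+\delta^2.
\]
Carriers $3$ and $4$ have front $1$ as their \emph{driver} and front $2$ as
their \emph{target}. For carriers $5$ and $6$ the roles are reversed. Finally,
put $w_i=K^3$ and $w_h=K$.

\begin{definition}[Admissible triples]
Let $\mathcal S$ be the set of triples
\[
 (c,q,\sigma)\in\R^{2\times4}\times C([0,4];\R^6)\times C([4,\infty);\R^6)
\]
such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|c_{ih}|\le K$;
\item $|q_i-\bar U_i'|\le\gamma^{1/2}$ on $\mathcal C$, and $|q_i|\le\mu$ on
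$[0,4]\setminus\mathcal C$;
\item $|q_h|\le\gamma K^2$ on $[0,4]$;
\item $|\sigma_k(s)|\le\gamma w_ks^{-2}$ on $[4,\infty)$.
\end{enumerate}
\end{definition}

We use the norm $|c|+\sup|q|+\sup s|\sigma|$. The set $\mathcal S$ is closed and
convex, and it is nonempty by \eqref{eq:frontdecay}. All estimates below are
uniform on $\mathcal S$.

An admissible triple determines a profile. The matrix $A$ in \eqref{eq:AB} is
invertible because $\gamma K^2=o(1)$. On $[0,4]$, define $U$ by
\[
 AU'=q,\qquad U_i(s_i)=s_i,\qquad U_h(\lambda_h)=\lambda_h.
\]
Eliminating the front components gives
\[
 (I_4-\gamma c^{\mathsf T}c)(U_h')_h=(q_h)_h-\gamma c^{\mathsf T}(q_i)_i.
\]
Since $|q_i|\le CD$, we obtain
\begin{equation}\label{eq:G}
 |U_h'|\le2\gamma K^2,\qquad |G_i|=|U_i'-q_i|\le8\gamma K^3.
\end{equation}
Consequently,
\begin{equation}\label{eq:slope}
 |U_i'-\bar U_i'|\le2\mu\quad\text{on }\mathcal C,\qquad
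 |U_i'|\le2\mu\quad\text{on }[0,4]\setminus\mathcal C.
\end{equation}
By Lemma~\ref{lem:front}, we have $U_h=\lambda_h+o(1)$ on $[0,4]$, and
$U_i=s_i^\pm+o(1)$ on $I^\pm$, where
\[
 I^-=[0,1-\varrho],\qquad I^+=[1+\varrho,4].
\]
Thus Lemma~\ref{lem:sonic} applies to $U_h$ on $[0,4]$ and to $U_i$ on $I^\pm$.
Denote the corresponding averages by $\langle\cdot\rangle_h$ and
$\langle\cdot\rangle_{i,\pm}$. Since $\phi(y)>0.06$ for $y\le0.68$ and for
$y\ge1.9$, each of their densities satisfies
\begin{equation}\label{eq:ends}
 e\le e^{-D/20}=o(\gamma)
 \quad\text{at the endpoints of its interval and on }[3,4].
\end{equation}

On $[4,\infty)$, put $r=A^{-1}\sigma$ and continue $U$ by
\[
 U'+\gamma U/s=r.
\]
The weights satisfy
\begin{equation}\label{eq:weights}
 \sum_{l\ne k}|A_{kl}|w_l=o(w_k),
\end{equation}
because $4K^2=o(K^3)$ and $2\gamma K^4=o(K)$. Therefore
\begin{equation}\label{eq:tailU}
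 |r_k|\le2\gamma w_ks^{-2},\qquad U_k(s)=(4/s)^\gamma\bigl(U_k(4)+o(1)\bigr).
\end{equation}

The following lemma says that a carrier sees its driver but not its target.

\begin{lemma}[Separation of driver and target]\label{lem:averages}
Suppose that $\delta$ is sufficiently small and $D$ is sufficiently large. If
the carrier $h$ has driver $i$ and target $i'$, then
\[
 \langle U_i'\rangle_h\ge2K^{-1/2},\qquad
 |\langle U_{i'}'\rangle_h|\le K^{-2}.
\]
\end{lemma}

\begin{proof}
The constants in the exponents below are absolute. We have
$|s_i-\lambda_h|\le\delta^2$. On $|s-s_i|\le1/D$, the density is therefore at
least $e^{-C\delta^4D}$, by Lemma~\ref{lem:sonic}(i), and $U_i'\ge c_0D/2$.
Elsewhere $U_i'\ge-2\mu$. Hence
\[
 \langle U_i'\rangle_h\ge c_0e^{-C\delta^4D}-2\mu.
\]
This proves the first bound when $C\delta^4<\delta^3/2$.

For the target, $|s_{i'}-\lambda_h|\ge\delta/2$. Where
$|s-s_{i'}|\le\delta/4$, the density is at most $e^{-c_1\delta^2D}$ and
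$|U_{i'}'|\le CD$. Elsewhere, \eqref{eq:frontdecay} and \eqref{eq:slope} give
$|U_{i'}'|\le CDe^{-\delta D/28}+2\mu$. The second bound follows when
$c_1\delta^2>2\delta^3$ and $\delta/28>2\delta^3$.
\end{proof}

We now associate a new triple $(\tilde c,\tilde q,\tilde\sigma)$ with each
element of $\mathcal S$. Throughout, $U$, $A$, $r$, and $G$ belong to the given
triple. We construct the far field, then the carriers, and then the fronts.

\subsection{The far field}

Put $P=AU$ on $[4,\infty)$, so that $P'=\sigma-\gamma P/s$. In terms of
$\hat j_k=j_k+\gamma U_kP_k/s=U_k\sigma_k$, equation \eqref{eq:profile} reads
\begin{equation}\label{eq:far}
 L_{U_k}\hat j_k=\hat F_k,\qquad
 \hat F_k=-\sum_{l\ne k}A_{kl}r_l
 +\frac\gamma s\Bigl[\frac{U_kP_k}s+\frac sD\Bigl(\frac{U_kP_k}s\Bigr)'\Bigr].
\end{equation}
For a general admissible triple, we define
\[
 \hat j_k=-\frac D{E_{U_k}}\int_s^\infty E_{U_k}\hat F_k,\qquad
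 \tilde\sigma_k=\frac{\hat j_k}{U_k},\qquad
 \beta_k=\hat j_k(4)-\frac\gamma4U_k(4)P_k(4).
\]
Thus $\hat j_k$ solves \eqref{eq:far}, and $\beta_k$ is the resulting value of
the flux $j_k$ at $s=4$.

\begin{lemma}[Far-field estimate]\label{lem:far}
The function $\tilde\sigma$ satisfies \textup{(d)}, and
$|\beta_k|\le\gamma w_k$.
\end{lemma}

\begin{proof}
We have $|P_i|\le CK$ and $|P_h|\le C$. Hence $|P_k|+s|P_k'|=o(w_k)$, while
$U_k+s|U_k'|\le C$. Together with \eqref{eq:weights} and \eqref{eq:tailU}, this
gives $|\hat F_k|=o(\gamma w_k)s^{-2}$.

Write $E=E_{U_k}$. Since $U_k\le2\le s/2$, we have $-E'/E\ge D/(2U_k)$. Also
$U_k(y)\le2U_k(s)$ for $y\ge s$. It follows that
$\int_s^\infty E\le4U_k(s)E(s)/D$. Therefore
$|\tilde\sigma_k|=o(\gamma w_k)s^{-2}$, and both claims follow.
\end{proof}

\subsection{The carriers}

Let $h$ have driver $i$ and target $i'$. Regarding the driver coupling
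$\tilde c_{ih}$ as an unknown, put
\[
 \tilde G_h=\gamma\bigl(\tilde c_{ih}U_i'+c_{i'h}U_{i'}'\bigr)
\]
and consider
\begin{equation}\label{eq:carrier}
 L_{U_h}\tilde j_h=\frac{\gamma U_h}s-\tilde G_h\quad\text{on }(0,4],\qquad
 \tilde j_h\text{ bounded},\qquad \tilde j_h(4)=\beta_h.
\end{equation}

\begin{lemma}[Carrier response]\label{lem:carrier}
There is exactly one value of $\tilde c_{ih}$ for which \eqref{eq:carrier} is
solvable, and $0<\tilde c_{ih}\le K^{1/2}$. The function
$\tilde q_h=\tilde j_h/U_h$ satisfies \textup{(c)}. The function
$W_h=\tilde q_h-\tilde G_h$ satisfies $|W_h|\le\gamma K^3$ on $[0,4]$, and
\begin{equation}\label{eq:W}
 W_h(s)=\gamma\Bigl(\frac{\lambda_h}{\lambda_h-s}+o(1)\Bigr)
 \quad\text{uniformly on }[0,3]\setminus\mathcal C.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sonic}(i)--(ii), \eqref{eq:ends}, and Lemma~\ref{lem:far}, the
solvability condition is
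\[
 \tilde c_{ih}\langle U_i'\rangle_h+c_{i'h}\langle U_{i'}'\rangle_h=1+o(1),
\]
where the right side does not depend on $\tilde c_{ih}$. The second term on the
left is at most $K^{-1}$ in absolute value, by Lemma~\ref{lem:averages}. The same
lemma now gives the assertions about $\tilde c_{ih}$.

Since $|\tilde G_h|\le C\gamma KD$, Lemma~\ref{lem:sonic}(iii) gives
\[
 |\tilde j_h|\le\gamma K+C\gamma KD^2=o(\gamma K^2).
\]
This proves (c) and the global bound for $W_h$.

Outside $\mathcal C$, we have $|s-\lambda_h|\ge\varrho/2$ and
$|\tilde G_h|\le4\gamma K\mu=o(\gamma)$. There, the function
$j^*=\gamma\lambda_h^2/(\lambda_h-s)$ satisfies
$sL_{U_h}j^*=\gamma\lambda_h+o(\gamma)$. Thus $y=\tilde j_h-j^*$ satisfies
$sL_{U_h}y=o(\gamma)$.

Write $E=E_{U_h}$. On $I^-$ we have $E'/E\ge D\varrho/(4s)$, so integration
from zero gives $y=o(\gamma)$. On $I^+$ we have $-E'/E\ge D\varrho/(4s)$, so
integration from $4$ gives
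\[
 |y(s)|\le o(\gamma)+C\gamma K\,\frac{E(4)}{E(s)}.
\]
For $s\le3$ the last quotient is at most $e^{-D/2}$. This proves \eqref{eq:W}.
\end{proof}

\subsection{The fronts}

Fix $i\in\{1,2\}$. On $\mathcal C$, solve the initial value problem
\begin{equation}\label{eq:core}
 V'=\frac jV-G_i,\qquad L_Vj=\frac{\gamma U_i}s-G_i,\qquad
 V(s_i)=s_i,\qquad j(s_i)=\frac{Ds_i}8,
\end{equation}
and define $\tilde q_i=j/V$ there.

\begin{lemma}[Front core]\label{lem:core}
The solution of \eqref{eq:core} exists on $\mathcal C$. It satisfies
$|\tilde q_i-\bar U_i'|\le\gamma^{1/2}$ and $\tilde q_i(1\pm\varrho)=o(\mu)$.
\end{lemma}

\begin{proof}
In the variables $(V,j/D)$, system \eqref{eq:core} is a perturbation of the
system for $\bar U_i$, with the same initial data. The perturbation is at most
$C\gamma K^3$, by \eqref{eq:G}. The unperturbed vector field has Lipschitz
constant $C_1D$ near the reference orbit. Gr\"onwall's inequality bounds the
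difference of the two solutions by
\[
 C\gamma K^3e^{2C_1\varrho D}\le C\gamma^{3/4}K^3.
\]
Hence the solution exists on $\mathcal C$, and
$|\tilde q_i-\bar U_i'|\le CD\gamma^{3/4}K^3=o(\gamma^{1/2})$. The last claim
follows from \eqref{eq:scales} and \eqref{eq:frontdecay}.
\end{proof}

Two of the four couplings $\tilde c_{ih}$ were fixed in
Lemma~\ref{lem:carrier}. The other two belong to the carriers whose target is
$i$, and we now choose them. On each of $I^\pm$, consider
\begin{equation}\label{eq:outer}
 L_{U_i}\tilde j_i=\tilde F_i,\qquad
 \tilde F_i=\frac{\gamma U_i}s-\sum_h\tilde c_{ih}W_h.
\end{equation}
We require that $\tilde j_i=U_i\tilde q_i$ at $1\pm\varrho$, that $\tilde j_i$
be bounded near zero, and that $\tilde j_i(4)=\beta_i$.

\begin{lemma}[Correction at the two sonic points]\label{lem:outer}
There is exactly one choice of the two remaining couplings for which both
problems \eqref{eq:outer} are solvable, and it satisfies \textup{(a)}. Extending
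$\tilde q_i$ to $I^\pm$ as $\tilde j_i/U_i$ gives a continuous function
satisfying \textup{(b)}.
\end{lemma}

\begin{proof}
The boundary values are $o(\mu)$ and are independent of the unknown couplings.
By Lemma~\ref{lem:sonic}(ii) and \eqref{eq:ends}, the two solvability conditions
prescribe values of $\langle\tilde F_i\rangle_{i,\pm}$ of size $o(\gamma)$.

The averages $\langle\cdot\rangle_{i,\pm}$ concentrate at $s_i^\pm$. By
\eqref{eq:ends}, the interval $[3,4]$ contributes at most
$\gamma K^3e^{-D/20}=o(\gamma)$ to the average of $W_h$. In view of
\eqref{eq:W}, the conditions are therefore
\begin{equation}\label{eq:linear}
 \sum_h\tilde c_{ih}\Bigl(\frac{\lambda_h}{\lambda_h-s_i^\pm}+o(1)\Bigr)
 =1+o(1),
\end{equation}
where none of the error terms depends on the unknown couplings.

Let $\lambda\ne\lambda'$ be the sonic points of the two carriers with target
$i$. The limiting $2\times2$ matrix of \eqref{eq:linear} has a determinant of
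absolute value
\[
 \frac{\lambda\lambda'|\lambda-\lambda'|(s_i^+-s_i^-)}
 {|(\lambda-s_i^+)(\lambda-s_i^-)(\lambda'-s_i^+)(\lambda'-s_i^-)|}.
\]
This is positive and independent of $D$. The two known couplings are at most
$K^{1/2}$. Thus \eqref{eq:linear} has a unique solution, bounded by
$CK^{1/2}\le K$.

Finally, $|s\tilde F_i|\le C\gamma K^4$, so Lemma~\ref{lem:sonic}(iii) gives
\[
 |\tilde j_i|\le o(\mu)+CD\gamma K^4=o(\mu)\quad\text{on }I^\pm.
\]
The boundary conditions make $\tilde q_i$ continuous at $1\pm\varrho$. Together
with Lemma~\ref{lem:core}, this proves (b).
\end{proof}

\subsection{The exact profile}

\begin{proposition}[Existence of a profile]\label{prop:profile}
For all sufficiently large $D$, there are a matrix $c$ with $|c_{ih}|\le K$ and
a solution $U\in C^\infty([0,\infty);(0,\infty)^6)$ of \eqref{eq:profile}. The
function $Y=s^\gamma U$ satisfies $|Y'|\le Cs^{\gamma-2}$ for $s\ge4$, and each
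component of $Y$ has a positive limit at infinity.
\end{proposition}

\begin{proof}
Fix $D$ large. In this proof constants may depend on $D$.
Lemmas~\ref{lem:far}--\ref{lem:outer} define a map
\[
 \mathcal T:\mathcal S\to\mathcal S,\qquad
 (c,q,\sigma)\mapsto(\tilde c,\tilde q,\tilde\sigma).
\]
It is continuous. Indeed, it is composed of the initial value problem
\eqref{eq:core}, linear systems with invertible matrices, and explicit
integrals to which dominated convergence applies. On $[4,\infty)$, locally
uniform convergence and the bound (d) imply convergence in our norm.

We next check that the image of $\mathcal T$ is precompact. The functions $U$
are uniformly Lipschitz. The differential equations give uniform Lipschitz
bounds for $\tilde q$ away from $s=0$, and locally uniform ones for
$\tilde\sigma$. Near zero,
\[
 L_{U_k}\bigl(\tilde j_k-\gamma U_k(0)\bigr)=O(1).
\]
Integration from zero gives $|\tilde j_k-\gamma U_k(0)|\le Cs$, and the equation
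then bounds $\tilde j_k'$. Precompactness follows from the Arzel\`a--Ascoli
theorem and (d). By Schauder's theorem, $\mathcal T$ has a fixed point.

At a fixed point, $\tilde G_h=G_h$ and $W_h=q_h-G_h=U_h'$. In \eqref{eq:core}
we have $V'=q_i-G_i=U_i'$, so $V=U_i$. Equations \eqref{eq:carrier},
\eqref{eq:core}, and \eqref{eq:outer} now say that $j_k=U_kq_k$ solves
\eqref{eq:first} on $(0,4]$, with $j_k(4)=\beta_k$. On $[4,\infty)$ we have
$\hat j_k=U_k\sigma_k$, so \eqref{eq:far} is the profile equation, and its flux
at $4$ is also $\beta_k$. Thus $(U,j)$ is a continuous solution of the
first-order system \eqref{eq:profile}, and it is smooth for $s>0$.

To see smoothness at zero, multiply \eqref{eq:profile} by $Ds^{D-1}$ and
integrate by parts. This gives
\[
 j_k(s)=DU_k(s)+D(\gamma-D)\int_0^1y^{D-1}U_k(sy)\,dy.
\]
Hence $j$ has the regularity of $U$ on $[0,\infty)$. Since
$U'=A^{-1}(j_k/U_k)_k$, induction shows that $U$ is smooth. The assertions about
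$Y$ follow from $Y'=s^\gamma r$ and \eqref{eq:tailU}.
\end{proof}

\section{Blow-up}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ and $U$ from Proposition~\ref{prop:profile}. Define $B$ by
\eqref{eq:AB} and $u$ by \eqref{eq:ansatz}. The matrix $B$ is symmetric, and
\[
 \frac{|B_{ih}|}{\sqrt{B_{ii}B_{hh}}}\le\gamma^{1/2}K\le\gamma^{1/4}=e^{-d/400}.
\]
Its other off-diagonal entries vanish. This proves \eqref{eq:weak}, which implies
positive definiteness for large $d$.

The profile is smooth, positive, and bounded on $[0,\infty)$, and $s$ is a
smooth function of $(t,x)$ for $t<1$. Thus $u$ is a smooth positive solution,
bounded on $[0,T]\times\R^d$ for $T<1$. The formula for $u_k(t,0)$ holds with
$m_k=\pi_kU_k(0)$.

For $x\ne0$,
\[
 u_k(t,x)=\pi_k\Bigl(\frac{|x|^2}{2d(1+\gamma)}\Bigr)^{-\gamma}Y_k(s),
\]
and $s\to\infty$ as $t\uparrow1$. This gives the formula for $u_k(1,x)$. On
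compact subsets of $\R^d\setminus\{0\}$, the bound for $Y'$ gives
\[
 |\nabla u|\le C,\qquad |\partial_tu|\le C(1-t)^{-2\gamma/(1+\gamma)}.
\]
On such sets, $u$ is therefore H\"older continuous up to $t=1$ and bounded away
from zero. The diffusion matrix $\operatorname{diag}(u)B$ is similar to a
symmetric positive definite matrix, so the system is uniformly parabolic there.
Interior Schauder estimates, applied repeatedly, give smoothness up to $t=1$.
\end{proof}

\section{Two species with unequal mobilities}\label{sec:two}

We use the local theory of \cite{DHJ}: a strictly positive datum in
$H^m(\mathbb T^d)$, $m>d/2+1$, generates a unique classical solution of
\eqref{eq:two}, on a time interval controlled by its $H^m$ norm and its positive
lower bound. By uniqueness, data depending on one coordinate give solutions
depending on that coordinate alone. We may therefore take $d=1$.

\subsection{The composition variable}

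Set
\[
 \xi=\frac{\log\rho_1}{k_1}-\frac{\log\rho_2}{k_2},\qquad
 a=k_1\rho_1+k_2\rho_2,\qquad J=ap_x.
\]
The map $\rho\mapsto(\xi,p)$ is a diffeomorphism of $(0,\infty)^2$ onto
$\R\times(0,\infty)$. We regard $a$ and $\Lambda=\log(\rho_1/\rho_2)$ as
functions of $(\xi,p)$. Differentiation at fixed $p$ gives
$\Lambda_\xi=k_1k_2p/a$.

Since $\partial_t\log\rho_i=k_i(p_{xx}+p_x\partial_x\log\rho_i)$, we have
$\xi_t=p_x\partial_x\Lambda$. Hence
\begin{equation}\label{eq:normal}
 p_t=J_x,\qquad \xi_t=bJ\xi_x+gJ^2,\qquad
 b=\frac{k_1k_2p}{a^2},\qquad g=\frac{\Lambda_p}{a^2}.
\end{equation}
Because $k_1\ne k_2$, the derivatives $a_\xi$ and $b_\xi$ never vanish. Along a
characteristic $\dot X=-bJ$, the composition satisfies $\dot\xi=gJ^2$.

Let $(\bar\xi,\bar p)$ correspond to $\bar\rho$. Fix a small $\varepsilon>0$, let
$N$ be a large integer, and define the data by
\[
 \xi_0=\bar\xi+\varepsilon\cos Nx,\qquad
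 a(\xi_0,p_0)p_0'=J_0:=\varepsilon\sin x,\qquad p_0(0)=\bar p.
\]
By uniqueness for this ordinary differential equation, $p_0$ is even about $0$
and about $\pi$, and so it is periodic. Also
$|p_0-\bar p|+|p_0'|\le C_0\varepsilon$, with $C_0$ independent of $\varepsilon$
and $N$. Below, constants may depend on $\varepsilon$ but not on $N$.

\subsection{Estimates independent of the frequency}

\begin{lemma}[Persistence of the flux]\label{lem:flux}
There is $t_0>0$, independent of $N$, such that for $t<\min\{t_0,T_*\}$ we have
$|p-\bar p|\le C_0\varepsilon$, $|\xi-\bar\xi|\le2\varepsilon$, and
\[
 \int_0^t\|J-J_0\|_{L^\infty}^2\,dt'\le Ct^{3/2},\qquad
 \|p(t)-p_0\|_{L^\infty}\le Ct^{1/2}.
\]
Along each characteristic, $\xi$ changes by at most $Ct$.
\end{lemma}

\begin{proof}
The bound for $p$ is the maximum principle. Put $W=J-J_0$ and $\alpha=1/a$. We
work on a time interval where $|\xi-\bar\xi|\le2\varepsilon$ and
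$\|W\|_{L^2}\le1$.

Since $(\alpha J)_t=J_{xx}$,
\[
 \frac12\frac d{dt}\int\alpha W^2+\int W_x^2
 =\int WJ_0''-\int\alpha_t\Bigl(WJ_0+\frac{W^2}2\Bigr).
\]
Choose a smooth function $\Phi(\xi,p)$ with $\Phi_\xi=\alpha_\xi b$. Equation
\eqref{eq:normal} and the identity $p_x=\alpha J$ give
\[
 \alpha_t=J\,\partial_x\bigl[\Phi(\xi,p)\bigr]+O(J^2+|J_x|).
\]
Integrating the term containing $\Phi$ by parts removes every derivative of
$\xi$. Young's inequality then gives
\[
 \frac d{dt}\int\alpha W^2+\int W_x^2\le C\int(1+W^4).
\]
We have $\|W\|_{L^\infty}^2\le C\|W\|_{L^2}\|W\|_{H^1}$. Using this to absorb the
quartic term, and recalling that $W(0)=0$, we obtain
\[
 \|W(t)\|_{L^2}^2+\int_0^t\|W_x\|_{L^2}^2\,dt'\le Ct.
\]
The same interpolation inequality now gives the asserted bound for $J-J_0$.
Therefore $\xi$ changes by at most $C\int_0^t\|J\|_{L^\infty}^2\le Ct$ along a
characteristic. Both provisional bounds are strictly improved for $t\le t_0$.

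Finally, $p_t=J_x$ gives $\|p(t)-p_0\|_{L^2}\le Ct$, while $\|p_x\|_{L^2}\le C$.
Interpolation proves the remaining estimate.
\end{proof}

\subsection{Crossing of characteristics}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $p_*=p_0(\pi/2)$. Since $b_\xi\ne0$, there are consecutive extrema
$y_1<y_2=y_1+\pi/N$ of $\cos Nx$, within $C/N$ of $\pi/2$, such that
\[
 b(\xi_0(y_2),p_*)-b(\xi_0(y_1),p_*)\ge c_2>0,
\]
with $c_2$ independent of $N$. Let $X_\nu$ be the characteristic starting from
$y_\nu$, for $\nu=1,2$.

By Lemma~\ref{lem:flux}, we have $|X_\nu(t)-y_\nu|\le Ct$ and
$\int_0^t\|J-J_0\|_{L^\infty}\le Ct^{5/4}$. Along $X_\nu$, moreover,
\[
 b=b(\xi_0(y_\nu),p_*)+O(t^{1/2}+N^{-1}),\qquad
 J_0=\varepsilon+O(t+N^{-1}).
\]
It follows that
\[
 X_2(t)-X_1(t)\le\frac\pi N-c_2\varepsilon t+C\Bigl(t^{5/4}+\frac tN\Bigr).
\]
For large $N$, the right side is negative at $t=2\pi/(c_2\varepsilon N)<t_0$.
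Characteristics of a classical solution cannot meet, so
$T_*\le2\pi/(c_2\varepsilon N)$.

Choose first $\varepsilon$ small and then $N$ large. This gives
$T_*<\varepsilon_0$, and Lemma~\ref{lem:flux} keeps $\rho$ within
$\varepsilon_0$ of $\bar\rho$ and away from zero. The gradient is unbounded by
Lemma~\ref{lem:continuation}.
\end{proof}

\appendix

\section{A continuation criterion}

\begin{lemma}\label{lem:continuation}
Let $\rho$ be a smooth solution of \eqref{eq:two} on $[0,T)\times\mathbb T$,
where $T<\infty$. If $\rho$ stays in a compact subset of $(0,\infty)^2$ and
$\rho_x$ is bounded, then the solution extends past $T$.
\end{lemma}

\begin{proof}
The functions $J$ and $\xi_t$ are bounded, and
\[
 J_t-aJ_{xx}-\frac{a_pJ}aJ_x=\frac{a_\xi\xi_t}aJ.
\]
The coefficient $a$ is Lipschitz in $x$. It is also uniformly continuous in $t$,
because $\xi_t$ is bounded and $p_t=J_x$ with $p_x$ and $J$ bounded. Parabolic
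$W^{2,1}_q$ estimates with $q>3$ therefore bound $J_x$, and hence $p_{xx}$.

Differentiate \eqref{eq:normal} $m$ times and apply the Moser product and
commutator estimates. The transport velocity $bJ$ is Lipschitz. Every term
containing $\partial_x^{m+1}p$ in the equation for $\xi$ has a bounded
coefficient and is absorbed by the dissipation in the equation for $p$. We
obtain
\[
 \frac d{dt}\bigl(\|\xi\|_{H^m}^2+\|p\|_{H^m}^2\bigr)
 \le C_m\bigl(1+\|\xi\|_{H^m}^2+\|p\|_{H^m}^2\bigr).
\]
All Sobolev norms thus remain bounded on $[0,T)$, and the local theory extends
the solution.
\end{proof}

\end{document}
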